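\documentclass{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Col}{\mathcal{R}_\pi}
\newcommand{\Colmax}{\mathcal{R}_\pi^{\max}}
\newcommand{\Lbar}{\overline{\mathcal{L}}}
\newcommand{\Lrn}{\overline{\mathcal{L}}^r_n}
\newcommand{\e}{\mathbf{e}}
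\newcommand{\ove}{\overline{\mathbf{e}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\IPC}{IPC}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\emptyset}{\varnothing}

\title{$k$-submodular functions and rational curves with cyclic action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clader, Damiolini, Eur, Huang and Li showed that a multimatroid defines a divisor on the moduli space of rational curves with cyclic action whose degree is the volume of a polytopal complex. We extend this identity to all $k$-submodular functions, monotone or not, and lift it from degrees to cohomology. The line bundle of an integer-valued $k$-submodular function is globally generated and has no higher cohomology, and its sections are counted by an explicit set of lattice points. For a multimatroid, these are the lattice points of the independence polytopal complex. We deduce a formula for the Euler characteristic of every line bundle on the moduli space. Among classes of functions closed under restriction of the ground set, no larger one gives nef divisors. The vanishing extends to all nef line bundles only in the toric cases and on one surface.
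\end{abstract}

\maketitle

\section{Introduction}

A nef divisor on a projective toric variety is governed by a polytope. Its degree is the volume of the polytope, its sections are counted by the lattice points, and its higher cohomology vanishes. The moduli space $\Lrn$ of rational curves with an automorphism of order $r$ and $n$ light orbits is the type-$B$ permutohedral variety when $r=2$, but in general it is not toric \cite{CDLR}. Clader, Damiolini, Eur, Huang and Li \cite{CDEHL} found that the statement about volumes survives for the divisors attached to multimatroids, with a polytopal complex in place of the polytope. They proposed relating Euler characteristics to lattice points as a problem for future work. We establish all three statements, for a larger cone of divisors.

To describe their result, fix a partition $E=E_1\sqcup\cdots\sqcup E_n$ of a finite set with $r_i\coloneqq|E_i|\ge2$, and let $\pi\colon E\to[n]$ record the part, or color, of each element. Let $\Col$ be the poset of {\bf colored} subsets of $E$, those on which $\pi$ is injective, and let $\Colmax$ be its set of maximal elements. The $\pi$-colored fan $\Sigma^\pi$ has a ray, and hence a divisor class $x_S$, for each nonempty $S\in\Col$. A function $f\colon\Col\to\R$ with $f(\emptyset)=0$ therefore defines a class
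\[D_f\coloneqq\sum_{S\neq\emptyset}f(S)x_S.\]
We identify the support of $\Sigma^\pi$ with
\[\Omega\coloneqq\bigcup_{T\in\Colmax}\R^T_{\ge0}\subseteq\R^E.\]
Volumes in $\Omega$ are summed over the orthants, with the standard $n$-simplex having volume $1$. For a vector $w$, we write $w(S)=\sum_{e\in S}w_e$.

The function $f$ is an {\bf $\R$-multimatroid} if it is monotone, and submodular on the subsets of each $T\in\Colmax$. In that case \cite[Theorems B and 5.1]{CDEHL} state that
\begin{equation}\label{eq:old}
\int_{\Sigma^\pi}D_f^n=\Vol(\IPC(f)),\quad\text{where }\IPC(f)\coloneqq\{w\in\Omega\mid w(S)\le f(S)\text{ for all }S\subseteq\supp(w)\}
\end{equation}
is the independence polytopal complex.

Our first result removes monotonicity. For $S,S'\in\Col$, let $S\vee S'$ be obtained from $S\cup S'$ by deleting both elements of each color that occurs twice. Following Huber and Kolmogorov \cite{HK}, a function $f$ on $\Col$ is {\bf $k$-submodular} if
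\begin{equation}\label{eq:ksub}
f(S)+f(S')\ge f(S\cap S')+f(S\vee S')\quad\text{for all }S,S'\in\Col.
\end{equation}
(The letter $k$ is only part of the name here, since the $r_i$ may differ.) For $w\in\Omega$ and $e\in E_i$, set
\[\ell_e(w)\coloneqq w_e-(r_i-1)\,w(E_i\setminus\{e\}).\]
Write $\ell_S=\sum_{e\in S}\ell_e$, and define the polytopal complex
\[P(f)\coloneqq\{w\in\Omega\mid\ell_S(w)\le f(S)\text{ for all }S\in\Col\}.\]

\begin{mainthm}\label{thm:A}
For every $k$-submodular function $f\colon\Col\to\R$ with $f(\emptyset)=0$,
\[\int_{\Sigma^\pi}D_f^n=\Vol(P(f)).\]
\end{mainthm}

An $\R$-multimatroid is $k$-submodular and has $P(f)=\IPC(f)$, so this contains \eqref{eq:old}. When every $r_i$ is $2$, it is the volume formula for all type-$B$ generalized permutohedra. Example~\ref{ex:diagonal} gives a class covered by neither case.

Theorem~\ref{thm:A} is the leading term of an exact count. Fix a linear order on each $E_i$. For a lattice point $w\in\Omega$ and $e\in E_i$, put
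\[u_e(w)\coloneqq\begin{cases}\ell_e(w)+|\{b\in E_i\setminus\{e\}\mid b>a\}|&\text{if }\supp(w)\cap E_i=\{a\}\text{ with }a\ne e,\\ \ell_e(w)&\text{otherwise,}\end{cases}\]
so that $0\le u_e-\ell_e\le r_i-2$. With $u_S=\sum_{e\in S}u_e$, let
\[\Lambda(f)\coloneqq\{w\in\Omega\cap\Z^E\mid u_S(w)\le f(S)\text{ for all }S\in\Col\}.\]
Now let $\F$ be any algebraically closed field. For each $i$, choose distinct scalars $p_e\in\F$ indexed by $e\in E_i$. Let $X$ be the iterated blow-up of $(\PP^1)^n$ along the intersections of the hypersurfaces $z_{\pi(e)}=p_e$; see Section~\ref{sec:variety}. When $\F=\mathbb C$ and the $p_e$ of each color are the $r$th roots of unity, $X$ is $\Lrn$ \cite{CDLR}.

\begin{mainthm}\label{thm:B}
Let $f\colon\Col\to\Z$ be $k$-submodular with $f(\emptyset)=0$. Then $\cO_X(D_f)$ is globally generated, and
\[H^j(X,\cO_X(D_f))=0\ \text{ for }j>0,\qquad\dim H^0(X,\cO_X(D_f))=|\Lambda(f)|.\]
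If $f$ is also monotone, then $\Lambda(f)=\IPC(f)\cap\Z^E$, and the functions $\prod_{e\in E}(z_{\pi(e)}-p_e)^{-w_e}$ for $w\in\Lambda(f)$ form a basis of $H^0(X,\cO_X(D_f))$.
\end{mainthm}

For a multimatroid in the original sense of Bouchet \cite{Bou}, this basis is indexed by the independent sets.

Theorem~\ref{thm:B} also lifts the other main result of \cite{CDEHL} to the Grothendieck ring of vector bundles. For any $S\subseteq E$, let $h_S\coloneqq\sum_{S'\cap S\ne\emptyset}x_{S'}$ and $L_S\coloneqq\cO_X(h_S)$. Given subsets $S_1,\dots,S_m\subseteq E$, let $\T_\pi(S_1,\dots,S_m)$ be the set of $I\in\Col$ that admit a bijection $\iota\colon[m]\to I$ with $\iota(j)\in S_j$ for all $j$.

\begin{mainthm}\label{thm:C}
For every $m\ge0$ and all $S_1,\dots,S_m\subseteq E$,
\[\chi\big(X,([L_{S_1}]-1)\cdots([L_{S_m}]-1)\big)=|\T_\pi(S_1,\dots,S_m)|.\]
\end{mainthm}

By Riemann--Roch, the case of $m=n$ colored sets is \cite[Theorem A]{CDEHL}. The general case determines the Euler characteristic of every line bundle on $X$ (Remark~\ref{rem:snapper}).

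The toric case suggests asking for Theorem~\ref{thm:B} on the whole nef cone. Our last result shows that this is impossible, and that $k$-submodularity is optimal among hypotheses inherited by subsets of the ground set. By a {\bf restriction} of $f$, we mean its restriction to the colored subsets of some $E'\subseteq E$ that contains at least two elements of each color.

\begin{mainthm}\label{thm:D}
\leavevmode
\begin{enumerate}
\item For $f\colon\Col\to\R$ with $f(\emptyset)=0$, the following are equivalent:
\begin{enumerate}
\item $f$ is $k$-submodular;
\item every restriction of $f$ defines a nef divisor on the corresponding variety;
\item the identity of Theorem~\ref{thm:A} holds for $f'+g$, whenever $f'$ is a restriction of $f$ and $g$ is an $\R$-multimatroid on the same ground set.
\end{enumerate}
\item Over $\mathbb C$, every nef line bundle on $\Lrn$ has vanishing higher cohomology if and only if $r=2$, $n=1$, or $(r,n)=(3,2)$. For each $r\ge3$, some nef line bundle on $\Lbar^r_9$ has negative Euler characteristic.
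\end{enumerate}
\end{mainthm}

\begin{remark}
When every $r_i$ is $2$, Theorem~\ref{thm:B} is standard toric geometry, and lattice point formulas related to Theorem~\ref{thm:C} appear in \cite[Theorem A]{EFLS}. The closest non-toric result is due to Eur, Fink and Larson \cite{EFL}, who prove vanishing on wonderful varieties of hyperplane arrangements for the line bundles of type-$A$ generalized permutohedra. Applied to the hyperplanes $z_{\pi(e)}=p_e$ in $\PP^n$ and the hyperplane at infinity, it gives the vanishing in Theorem~\ref{thm:B} when $f$ extends to an integral polymatroid on all subsets of $E$. Such an extension forces monotonicity, and it need not exist even for multimatroids \cite{Bou}. Analogues of Theorem~\ref{thm:C} for matroids are in \cite{LLPP}, and Euler characteristics on more general fans are studied in \cite{CCKR}. A monomial basis of the Chow ring of $\Sigma^\pi$ was recently found by Nathanson \cite{Nat}.
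\end{remark}

The proof of \eqref{eq:old} in \cite{CDEHL} uses the normal complexes of Nathanson and Ross \cite{NR}. We argue instead by induction on the number of colors. Integrating out one color produces a family of spaces of rational functions on $\PP^1$, with orders of poles bounded at $r_i$ points. If $r_i=2$, or if no zeros are imposed, these spaces are all spanned by subsets of a single basis. In general they are not. The key step, Lemma~\ref{lem:flag}, shows that their position relative to one fixed flag is nevertheless given by coordinatewise inequalities. The flag then induces a filtration whose graded pieces come from $k$-submodular functions with one color fewer. Counting sections through a flag in this way is familiar from the theory of Newton--Okounkov bodies \cite{LM}.

\subsection{Future directions}
We do not determine the nef cone of $\Lrn$, or the exact set of functions for which the identity of Theorem~\ref{thm:A} holds. One inequality in that identity is valid for every integral nef divisor (Remark~\ref{rem:upper}). It would also be interesting to extend Theorem~\ref{thm:B} to the setting, suggested in \cite[Section 2]{CDEHL}, in which a set may contain several elements of one color.

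\subsection{Outline of the paper}
Section~\ref{sec:variety} constructs $X$ and replaces its line bundles by monomial sheaves on $(\PP^1)^n$. Section~\ref{sec:ksub} contains the facts we need about $k$-submodular functions, with examples. Theorems~\ref{thm:B}, \ref{thm:A} and~\ref{thm:C} are proved in Section~\ref{sec:proofs}, in that order, and Theorem~\ref{thm:D} in Section~\ref{sec:nef}.

\section{The $\pi$-colored variety}\label{sec:variety}

\subsection{Blow-ups and toric charts}
Let $Y=(\PP^1)^n$, with coordinates $z_1,\dots,z_n$. For nonempty $S\in\Col$, let $Z_S\subseteq Y$ be defined by $z_{\pi(e)}=p_e$ for all $e\in S$. Let $\beta\colon X\to Y$ be obtained by blowing up the strict transforms of the $Z_S$ in order of increasing dimension, and let $X_S$ be the prime divisor corresponding to $Z_S$.

For $e\in E_i$, put $U_e\coloneqq\PP^1\setminus\{p_b\mid b\in E_i\setminus\{e\}\}$. Choose $b\in E_i\setminus\{e\}$ and set $t_e\coloneqq(z_i-p_e)/(z_i-p_b)$. This function is an open embedding $U_e\hookrightarrow\A^1$. Thus $Y$ is covered by the affine open sets
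\[U_T\coloneqq\prod_{e\in T}U_e\subseteq\A^T,\qquad T\in\Colmax.\]
The subvariety $Z_S$ meets $U_T$ only if $S\subseteq T$, and there it is cut out by the $t_e$ with $e\in S$. Let $\Sigma_T$ be the barycentric subdivision of $\R^T_{\ge0}$, whose cones are spanned by the vectors $\e_S=\sum_{e\in S}\e_e$ along chains of subsets of $T$. Over $U_T$, the map $\beta$ agrees with the toric morphism $X_{\Sigma_T}\to\A^T$, and $X_S$ is the divisor of the ray through $\e_S$.

These charts show that $X_S$ and $X_{S'}$ are disjoint for incomparable $S,S'$, and that the divisors along a maximal chain meet transversally in one point. They also show that $\sum_{S\ni e}X_S=\beta^*Z_{\{e\}}$, whose class $H_i$ depends only on $i=\pi(e)$. Hence the classes $[X_S]$ satisfy the defining relations of $A^*(\Sigma^\pi)$ in \cite[Section 2]{CDEHL}, and the ring map $x_S\mapsto[X_S]$ preserves degrees. From now on, $D_f$ also denotes the divisor $\sum_Sf(S)X_S$.

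\subsection{Monomial sheaves}
Let $f\colon\Col\to\Z$ satisfy $f(\emptyset)\le0$. Define a sheaf of rational functions on $Y$ by $\cI_f\coloneqq\beta_*\cO_X(D_f)$ if $f(\emptyset)=0$, and $\cI_f\coloneqq0$ if $f(\emptyset)<0$. For a colored set $T$, put
\[Q_T(f)\coloneqq\{v\in\Z^T\mid v(S)\le f(S)\text{ for all }S\subseteq T\}.\]

\begin{lemma}\label{lem:local}
For $T\in\Colmax$, the sheaf $\cI_f|_{U_T}$ is generated by the monomials $t^{-v}$ with $v\in Q_T(f)$. If $f(\emptyset)=0$ and $f$ is submodular on the subsets of each $T\in\Colmax$, then $\beta^*\cI_f\to\cO_X(D_f)$ is surjective, and $H^j(X,\cO_X(D_f))=H^j(Y,\cI_f)$ for all $j$.
\end{lemma}

\begin{proof}
If $f(\emptyset)<0$, then $Q_T(f)$ is empty. Otherwise, the sections of $D_f$ on $X_{\Sigma_T}$ are spanned by monomials, and $t^{-v}$ has order $-v(S)$ along $X_S$. Restricting to $U_T$ gives the first claim.

Under the additional hypotheses, take a maximal chain of subsets of $T$, and let $v\in\Z^T$ satisfy $v(S)=f(S)$ along it. Edmonds' greedy theorem \cite{Edm} says that $v\in Q_T(f)$. The section $t^{-v}$ generates the line bundle on the affine chart of that chain, so $D_f$ is basepoint free on $X_{\Sigma_T}$. This proves surjectivity. A basepoint free divisor on a toric variety whose fan has convex support has no higher cohomology \cite[Theorem 9.2.3]{CLS}. Since $\A^T$ is affine, we get $R^j\beta_*\cO_X(D_f)=0$ for $j>0$, and the Leray spectral sequence gives the last claim.
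\end{proof}

\section{$k$-submodular functions}\label{sec:ksub}

\subsection{Examples and slices}
The $k$-submodular functions form a rational polyhedral cone. They are submodular on the subsets of each colored set, since $S\vee S'=S\cup S'$ there.

\begin{example}\label{ex:code}
Let $\cC\subseteq\Colmax$ have no two members that differ in exactly one color, and let $\one_\cC$ be its indicator function. Then $f(S)=|S|-2\cdot\one_\cC(S)$ is $k$-submodular. Indeed, if $c$ colors occur twice in $S\cup S'$, then
\[|S|+|S'|-|S\cap S'|-|S\vee S'|=2c.\]
This suffices whenever $\one_\cC(S)+\one_\cC(S')\le c$. Otherwise $c=0$ and one of $S,S'$ is maximal. The two sets are then comparable, and \eqref{eq:ksub} is an equality.
\end{example}

Our induction removes the first color by a partial minimization. For $u\in\R^{E_1}$, define the {\bf slice} $f^u$ on the colored subsets of $E\setminus E_1$ by
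\[f^u(S)\coloneqq\min\{f(S\cup A)-u(A)\mid A\subseteq E_1,\ |A|\le1\}.\]
Note that $f^u(\emptyset)\le f(\emptyset)$.

\begin{lemma}\label{lem:slice}
If $f$ is $k$-submodular and $u_e+u_{e'}\le0$ for all distinct $e,e'\in E_1$, then $f^u$ is $k$-submodular.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ attain the minima for $S$ and $S'$. Then
\[u(A)+u(A')\le u(A\cap A')+u(A\vee A').\]
This is an equality if $A$ and $A'$ are comparable, and it is the hypothesis if they are distinct singletons. Subtract it from \eqref{eq:ksub} for $S\cup A$ and $S'\cup A'$. Since $\cap$ and $\vee$ act color by color, we obtain $f^u(S)+f^u(S')\ge f^u(S\cap S')+f^u(S\vee S')$.
\end{proof}

\subsection{The polytopal complex of a function}
On the orthant $\R^T_{\ge0}$, each $\ell_e$ is a nonzero multiple of the coordinate of color $\pi(e)$, and $\ell_e(w)=w_e$ for $e\in T$. Thus $\ell_S$ is a nonzero linear form there for $S\ne\emptyset$, and $P(f)$ meets the orthant in a polytope contained in $\{w_e\le f(\{e\})\text{ for }e\in T\}$. Two of these polytopes meet in a common face. Also, $\Vol(P(f))$ is continuous on the space of functions with $f(\emptyset)=0$, because a small change in $f$ alters each polytope only within finitely many thin slabs of a bounded box.

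\begin{lemma}\label{lem:multi}
Every $\R$-multimatroid $f$ is $k$-submodular, and it satisfies $P(f)=\IPC(f)$ and $\Lambda(f)=\IPC(f)\cap\Z^E$.
\end{lemma}

For Bouchet's multimatroids with all $r_i$ equal, the first assertion is in \cite{HK}.

\begin{proof}
Delete from $S$ and $S'$ the colors that occur twice in $S\cup S'$. This does not increase the left side of \eqref{eq:ksub} and does not change the right side. What remains is an instance of submodularity.

Let $w\in\Omega$ have support $I$. For $S\subseteq I$ we have $\ell_S(w)=w(S)$, so $P(f)\subseteq\IPC(f)$. For $e\notin I$ we have $\ell_e(w)\le0$. Hence $w\in\IPC(f)$ implies
\[\ell_S(w)\le w(S\cap I)\le f(S\cap I)\le f(S)\]
for all $S\in\Col$. The same argument applies to $u_S$ at lattice points, where $u_e(w)=w_e$ for $e\in I$ and $u_e(w)\le0$ otherwise.
\end{proof}

\begin{example}\label{ex:diagonal}
Let $E=\{a_1,a_2,a_3\}\sqcup\{b_1,b_2,b_3\}$, and take $f$ as in Example~\ref{ex:code}, with $\cC$ consisting of the three sets $\{a_j,b_j\}$. Then $D_f=3H_1+3H_2-2\sum_jX_{\{a_j,b_j\}}$ has degree $18-12=6$. In the orthant of $\{a_j,b_j\}$, the complex $P(f)$ is a point. In each of the other six orthants, it is the quadrilateral with vertices $(0,0)$, $(1,\frac12)$, $(1,1)$ and $(\frac12,1)$, of volume $1$.

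No $\R$-multimatroid has this divisor class. The quantity $\sum_j\big(f(\{a_j,b_j\})-f(\{a_j\})\big)$ is unchanged by the linear relations among the $x_S$. It is nonnegative for monotone functions, and it equals $-3$ here.
\end{example}

\begin{remark}
Replacing $r_i-1$ by $1$ in the definition of $\ell_e$ gives the set of unified vectors in the min-max theorem of \cite{HK}. That set has the wrong volume. If $n=1$ and $f$ takes the values $-2,2,2$ on three singletons, then $D_f$ has degree $2$ and $P(f)$ consists of two unit segments, but there are only two unified vectors.
\end{remark}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{A flag of rational functions}
Write $E_1=\{e_1<\dots<e_r\}$. For $c\in\Z^{E_1}$, let $\cO(c)\coloneqq\cO_{\PP^1}(\sum_ec_ep_e)$, and let $V(c)\subseteq\F(z_1)$ be its space of sections. Then
\[\dim V(c)=\max(0,1+c(E_1))\quad\text{and}\quad V(c)\cap V(d)=V(\min(c,d)),\]
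where the minimum is taken coordinatewise.

List the lattice points of $\Omega$ supported on $E_1$ as $w^0=0$ and
\[w^\nu=s\,\e_{e_j}\quad\text{for }\nu=r(s-1)+j,\quad s\ge1,\quad 1\le j\le r.\]
Let $d^0=0$. For $\nu\ge1$, let $d^\nu\in\Z^{E_1}$ have entries $s$ at $e_1,\dots,e_j$ and $s-1$ elsewhere. Writing $a=e_j$, we have $d^\nu=d^{\nu-1}+\e_a$ and $d^\nu(E_1)=\nu$. The spaces $V^\nu\coloneqq V(d^\nu)$, together with $V^{-1}\coloneqq0$, form a flag with one-dimensional quotients.

Let $u^\nu\coloneqq(u_e(w^\nu))_{e\in E_1}$. Then $u^0=0$, and for $\nu\ge1$,
\begin{equation}\label{eq:u}
u^\nu_a=d^\nu_a,\qquad u^\nu_e=d^\nu_e-\nu=-d^\nu(E_1\setminus\{e\})\quad\text{for }e\ne a.
\end{equation}
Indeed, $d^\nu_e-\nu$ equals $-(r-1)s+r-j$ for $e<a$, and one less for $e>a$. It follows from \eqref{eq:u} that any two distinct coordinates of $u^\nu$ have nonpositive sum, so Lemma~\ref{lem:slice} applies to $u^\nu$.

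\begin{lemma}\label{lem:flag}
Let $c\in\Z^{E_1}$ and $\nu\ge0$. If
\begin{equation}\label{eq:jump}
V(c)\cap V^\nu\ne V(c)\cap V^{\nu-1},
\end{equation}
then $c\ge u^\nu$ coordinatewise. The converse holds if $c_e+c_{e'}\ge0$ for all distinct $e,e'\in E_1$.
\end{lemma}

\begin{proof}
For $\nu=0$, condition \eqref{eq:jump} says that $1\in V(c)$, which means $c\ge0$. Let $\nu\ge1$ and $d=d^\nu$. Comparing dimensions, \eqref{eq:jump} is equivalent to the pair of conditions
\begin{equation}\label{eq:jump2}
c_a\ge d_a\qquad\text{and}\qquad\sum_{e\in E_1}\min(c_e,d_e)\ge0.
\end{equation}
The second implies $c_e+d(E_1\setminus\{e\})\ge0$ for every $e$. So \eqref{eq:jump2} implies $c\ge u^\nu$, by \eqref{eq:u}.

Conversely, assume $c\ge u^\nu$ and the pairwise inequalities. Then $c_a\ge d_a\ge1$. If $c\ge0$, the second condition in \eqref{eq:jump2} is clear. Otherwise $c_b=-\tau<0$ for some $b\ne a$, and $c_e\ge\tau$ for all $e\ne b$. The inequality $c_b\ge u^\nu_b$ says that $d(E_1\setminus\{b\})\ge\tau$. Since $d\ge0$,
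\[\sum_{e\ne b}\min(c_e,d_e)\ge\sum_{e\ne b}\min(\tau,d_e)\ge\min\big(\tau,d(E_1\setminus\{b\})\big)=\tau.\]
The remaining term is $\min(c_b,d_b)=-\tau$, so \eqref{eq:jump2} holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Let $q\colon Y=\PP^1\times Y'\to Y'=(\PP^1)^{n-1}$ forget the first coordinate, and write $f_\nu\coloneqq f^{u^\nu}$.

\begin{proposition}\label{prop:filtration}
Let $f\colon\Col\to\Z$ be $k$-submodular with $f(\emptyset)=0$, and let $\cG=q_*\cI_f$. Then $R^jq_*\cI_f=0$ for $j>0$, and $q^*\cG\to\cI_f$ is surjective. Moreover, $\cG$ has a filtration $0=\cG_{-1}\subseteq\cG_0\subseteq\cG_1\subseteq\cdots$ with $\cG_\nu=\cG$ for large $\nu$ and
\[\cG_\nu/\cG_{\nu-1}\cong\cI_{f_\nu}\quad\text{for all }\nu\ge0.\]
\end{proposition}

\begin{proof}
Fix a maximal colored subset $T$ of $E\setminus E_1$, with chart $U_T\subseteq Y'$. For $v\in Q_T(f)$ and $e\in E_1$, put
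\[c_e(v)\coloneqq\min_{S\subseteq T}\big(f(S\cup\{e\})-v(S)\big).\]
Then $Q_{\{e\}\cup T}(f)$ consists of the pairs $(s,v)$ with $v\in Q_T(f)$ and $s\le c_e(v)$. Consider the $\cO_{\PP^1}[t_b\mid b\in T]$-module
\[\bigoplus_{v\in Q_T(f)}\cO(c(v))\,t^{-v},\]
viewed as a sheaf on $\PP^1\times\A^T$. By Lemma~\ref{lem:local}, it agrees with $\cI_f$ on each $U_e\times U_T$, and hence on $\PP^1\times U_T$. Therefore $R^jq_*\cI_f|_{U_T}$ is the restriction to $U_T\subseteq\A^T$ of the sheaf associated with the module
\begin{equation}\label{eq:push}
\bigoplus_{v\in Q_T(f)}H^j(\PP^1,\cO(c(v)))\,t^{-v}.
\end{equation}

Let $e\ne e'$ be in $E_1$, and let $S,S'\subseteq T$. For $v\in Q_T(f)$, inequality \eqref{eq:ksub} gives
\[f(S\cup\{e\})+f(S'\cup\{e'\})\ge f(S\cap S')+f(S\cup S')\ge v(S)+v(S').\]
Thus
\begin{equation}\label{eq:pair}
c_e(v)+c_{e'}(v)\ge0.
\end{equation}
Summing over all pairs shows that $\cO(c(v))$ has nonnegative degree. It is therefore globally generated with no higher cohomology, which proves the first two claims.

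By \eqref{eq:push}, $\cG$ is a subsheaf of the constant sheaf $(\bigcup_\nu V^\nu)\otimes_\F\F(Y')$. Define
\[\cG_\nu\coloneqq\cG\cap\big(V^\nu\otimes_\F\F(Y')\big).\]
This definition involves no chart. On $U_T$, the sheaf $\cG_\nu$ comes from the module $\bigoplus_v(V(c(v))\cap V^\nu)\,t^{-v}$, since the monomials are linearly independent over $\F$ and localization is exact. As $c_e(v)\le f(\{e\})$, we have $\cG_\nu=\cG$ for large $\nu$.

A choice of basis of the line $V^\nu/V^{\nu-1}$ embeds $\cG_\nu/\cG_{\nu-1}$ in the constant sheaf $\F(Y')$. On $U_T$, the image is generated by those $t^{-v}$ for which $c(v)$ satisfies \eqref{eq:jump}. By \eqref{eq:pair} and Lemma~\ref{lem:flag}, the set of such $v$ is
\[\{v\in Q_T(f)\mid c(v)\ge u^\nu\}=Q_T(f_\nu).\]
By Lemma~\ref{lem:local}, the image equals $\cI_{f_\nu}$ on every chart, and so on $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
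We claim that for every $k$-submodular $f\colon\Col\to\Z$ with $f(\emptyset)\le0$, the sheaf $\cI_f$ is globally generated, has no higher cohomology, and satisfies $\dim H^0(Y,\cI_f)=|\Lambda(f)|$. If $f(\emptyset)<0$, then $\cI_f=0$ and $\Lambda(f)=\emptyset$. So assume $f(\emptyset)=0$ and induct on $n$. For $n=0$, both $Y$ and $\Lambda(f)$ are a point, and $\cI_f=\F$.

For $n\ge1$, each $f_\nu$ is integer-valued and $k$-submodular by Lemma~\ref{lem:slice}, with $f_\nu(\emptyset)\le0$. The claim therefore holds for every graded piece in Proposition~\ref{prop:filtration}. Globally generated sheaves without higher cohomology are closed under extensions, and $\dim H^0$ is additive on them. So $\cG$ has these two properties. By the first part of the proposition, $\cI_f$ has them too, and
\[\dim H^0(Y,\cI_f)=\sum_{\nu\ge0}|\Lambda(f_\nu)|.\]
The number $u_e(w)$ depends only on the coordinates of $w$ of color $\pi(e)$. Hence a lattice point $(w^\nu,w')$ of $\Omega$ lies in $\Lambda(f)$ exactly when $w'\in\Lambda(f_\nu)$. The sum is thus $|\Lambda(f)|$, proving the claim. Lemma~\ref{lem:local} transfers all three statements to $\cO_X(D_f)$.

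If $f$ is monotone, then $\Lambda(f)=\IPC(f)\cap\Z^E$ by Lemma~\ref{lem:multi}. For $w$ in this set, the function $\prod_e(z_{\pi(e)}-p_e)^{-w_e}$ has poles only along the divisors $X_S$. The order of the pole along $X_S$ is $w(S)\le f(S\cap\supp(w))\le f(S)$, so the function is a section. These sections are linearly independent, by uniqueness of partial fractions in each variable. There are $|\Lambda(f)|$ of them, so they form a basis.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
We compare leading terms in Theorem~\ref{thm:B}.

\begin{proof}
Suppose first that $f$ is integer-valued, and let $N\to\infty$. Since $0\le u_S-\ell_S\le|E|$, the set $\Lambda(Nf)$ is contained in $P(Nf)=N\cdot P(f)$. Every other lattice point of $P(Nf)$ satisfies $\ell_S(w)=Nf(S)-j$ for some nonempty $S$ and some integer $0\le j\le|E|$. In each orthant, these points lie on a bounded number of hyperplanes within a box of side $O(N)$, so there are $O(N^{n-1})$ of them. The same bound holds for the lattice points lying in more than one orthant. Therefore
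\[|\Lambda(Nf)|=\frac{N^n}{n!}\Vol(P(f))+O(N^{n-1}).\]
On the other hand, Theorem~\ref{thm:B} and Riemann--Roch give
\[|\Lambda(Nf)|=\chi(X,\cO_X(ND_f))=\frac{N^n}{n!}\int_{\Sigma^\pi}D_f^n+O(N^{n-1}).\]
This proves the theorem for integer-valued $f$, and by homogeneity for rational $f$. Both sides are continuous, and rational points are dense in a rational polyhedral cone, so the general case follows.
\end{proof}

\begin{remark}\label{rem:upper}
For an arbitrary integer-valued $f$ with $f(\emptyset)=0$, the first half of Lemma~\ref{lem:flag} still embeds $\cG_\nu/\cG_{\nu-1}$ in $\cI_{f_\nu}$. The same induction gives $\dim H^0(X,\cO_X(D_f))\le|\Lambda(f)|$. If $D_f$ is nef, asymptotic Riemann--Roch then gives $\int_{\Sigma^\pi}D_f^n\le\Vol(P(f))$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:C}}
For a finite family of sets $\cS=(S_j)_{j\in J}$, let
\[f_\cS(S)\coloneqq|\{j\in J\mid S_j\cap S\ne\emptyset\}|.\]
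This function is monotone and submodular. For $K\subseteq J$, write $\cS_K$ for the subfamily indexed by $K$. The following count is due to Oh \cite{Oh}, who proved it using mixed subdivisions. We include a short proof.

\begin{lemma}\label{lem:oh}
Let $\cS=(S_j)_{j\in J}$ be a family of subsets of a finite set $I$. The number of $w\in\Z^I_{\ge1}$ with $w(S)\le f_\cS(S)$ for all $S\subseteq I$ equals the number of $K\subseteq J$ that admit a bijection $\iota\colon K\to I$ with $\iota(j)\in S_j$ for all $j\in K$.
\end{lemma}

\begin{proof}
For $w\in\Z^I_{\ge0}$, let $\mu(w;\cS)$ be $1$ if $w(S)\le f_\cS(S)$ for all $S\subseteq I$, and $0$ otherwise. By Hall's theorem, $\mu(w;\cS)=1$ exactly when $w=\sum_jv_j$ with each $v_j\in\{0\}\cup\{\e_e\mid e\in S_j\}$. The two numbers in the lemma are
\begin{equation}\label{eq:counts}
\sum_{w\in\Z^I_{\ge1}}\mu(w;\cS)\qquad\text{and}\qquad\sum_{K\subseteq J,\ |K|=|I|}\mu(\e_I;\cS_K).
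\end{equation}

Suppose first that the sets are nested. Number them so that $S_1\supseteq S_2\supseteq\cdots$, and identify $I$ with $[d]$ so that each $S_j$ is a final segment. Then $i\in S_j$ exactly when $j\le n_i$, for certain $n_1\le\dots\le n_d$. The first number counts positive vectors with $w_1+\dots+w_i\le n_i$ for all $i$. The second counts sets $\{j_1<\dots<j_d\}$ with $j_i\le n_i$ for all $i$. Taking partial sums gives a bijection.

Otherwise, we may assume that $A=S_1$ and $B=S_2$ are incomparable. Put $C=A\cup B$. With the remaining sets held fixed, we have
\begin{equation}\label{eq:four}
\mu(w;A,B,\dots)+\mu(w;C,C,\dots)=\mu(w;A,C,\dots)+\mu(w;B,C,\dots).
\end{equation}
Indeed, $f_{(A,B,\dots)}=\min(f_{(A,C,\dots)},f_{(B,C,\dots)})$, so the first term on the left is the minimum of the two on the right. The description from Hall's theorem shows that the second term is their maximum.

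Both numbers in \eqref{eq:counts} satisfy the same four-term relation. For the first, sum \eqref{eq:four} over $w$. For the second, use \eqref{eq:four} when $K$ contains both indices $1$ and $2$, and note that all four terms agree when it contains neither. Group the remaining $K$ in pairs $K'\cup\{1\}$ and $K'\cup\{2\}$. Each pair contributes
\[\mu(\e_I;A,\cS_{K'})+\mu(\e_I;B,\cS_{K'})+2\mu(\e_I;C,\cS_{K'})\]
to each side. The three families involving $C$ have larger total size than $\cS$, so the lemma follows by descending induction on $\sum_j|S_j|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\cS=(S_1,\dots,S_m)$ and $J\subseteq[m]$. The restriction of $f_{\cS_J}$ to $\Col$ is an integer-valued $\R$-multimatroid with divisor $\sum_{j\in J}h_{S_j}$. Sort the lattice points of its independence polytopal complex by their support $I\in\Col$, and apply Lemma~\ref{lem:oh} to the sets $S_j\cap I$. Theorem~\ref{thm:B} then gives
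\[\chi\Big(X,\bigotimes_{j\in J}L_{S_j}\Big)=\sum_{K\subseteq J}|\T_\pi(\cS_K)|.\]
Multiply by $(-1)^{m-|J|}$ and sum over $J$. Only the term $K=[m]$ survives on the right, which proves the theorem.
\end{proof}

\begin{remark}\label{rem:snapper}
The divisors $X_S$ generate the Picard group of $X$, and they are integer combinations of the $h_S$ by \cite[Section 2]{CDEHL}. Each $[L_S]-1$ is nilpotent. The binomial theorem therefore gives the Euler characteristic of every line bundle: for arbitrary integers $a_j$,
\[\chi\Big(X,\bigotimes_{j=1}^mL_{S_j}^{\otimes a_j}\Big)=\sum_{b\in\Z^m_{\ge0}}|\T_\pi(S_1^{b_1},\dots,S_m^{b_m})|\prod_{j=1}^m\binom{a_j}{b_j},\]
where $S_j^{b_j}$ stands for $b_j$ copies of $S_j$.
\end{remark}

\section{Nef divisors beyond the $k$-submodular cone}\label{sec:nef}

\subsection{Restrictions of the ground set}
The first part of Theorem~\ref{thm:D} reduces to the toric case.

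\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
Restrictions and sums of $k$-submodular functions are $k$-submodular. So (a) implies (c), by Lemma~\ref{lem:multi} and Theorem~\ref{thm:A}. A $k$-submodular function vanishing at $\emptyset$ is a nonnegative combination of integer-valued ones, so (a) implies (b) by Theorem~\ref{thm:B}.

Each inequality \eqref{eq:ksub} involves at most two elements of each color. For the converses, we may therefore assume that every $r_i$ is $2$. Then $\Sigma^\pi$ is the complete type-$B$ permutohedral fan, and $X$ is its toric variety. The ray generators are $\ove_S=\sum_{e\in S}\ove_e$, where the two elements of each color have opposite vectors.

Suppose that (b) holds. Since $D_f$ is nef, the piecewise linear function $\varphi$ on $\Sigma^\pi$ with $\varphi(\ove_S)=f(S)$ is convex \cite[Chapter 6]{CLS}. We have $\ove_S+\ove_{S'}=\ove_{S\cap S'}+\ove_{S\vee S'}$, and the two vectors on the right lie in a common cone. Hence
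\[f(S\cap S')+f(S\vee S')=\varphi(\ove_S+\ove_{S'})\le f(S)+f(S'),\]
which is (a).

Suppose that (c) holds. It is enough to show that $D_f$ is nef. The cone $\mathscr M$ of $\R$-multimatroids has nonempty interior \cite[Section 4]{CDEHL}, so $f$ is a limit of interior points $g$ of $f+\mathscr M$. Fix such a $g$ and a chain $S_1\subsetneq\dots\subsetneq S_{n-1}$ of nonempty colored sets. For $J\subseteq[n-1]$, let $g_J$ be obtained by adding a small $\delta>0$ to $g(S_j)$ for each $j\in J$. By (c),
\[\sum_J(-1)^{n-1-|J|}\Vol(P(g_J))=n!\,\delta^{n-1}\int_{\Sigma^\pi}D_g\,x_{S_1}\cdots x_{S_{n-1}}+O(\delta^n).\]
By inclusion-exclusion, the left side is the volume of the set of $w\in P(g_{[n-1]})$ with $\ell_{S_j}(w)>g(S_j)$ for all $j$. It is therefore nonnegative. Letting $\delta\to0$, we find that $D_g$ has nonnegative degree on every torus-invariant curve. So $D_g$ is nef, and so is the limit $D_f$.
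\end{proof}

\subsection{Nef line bundles with higher cohomology}
We now work on $\Lrn$ over $\mathbb C$, with $n\ge2$. Let $H=H_1+\dots+H_n$. For an integer $N\ge0$ and $\cC\subseteq\Colmax$, put
\[D_{N,\cC}\coloneqq NH-\sum_{T\in\cC}X_T.\]
This class is pulled back from the blow-up of $Y$ at the points $Z_T$ with $T\in\cC$. It is the class of $D_f$ for $f(S)=N|S\cap T_0|-\one_\cC(S)$, where $T_0\in\Colmax$ is fixed. Lemma~\ref{lem:local} applies to $f$, and it identifies $\cI_f$ with the ideal sheaf of those points twisted by $\cO(N,\dots,N)$. In particular, there is no cohomology above degree one, and
\begin{equation}\label{eq:points}
\dim H^0(D_{N,\cC})-\dim H^1(D_{N,\cC})=(N+1)^n-|\cC|.
\end{equation}
We identify $\cC$ with the corresponding set of points of $Y$.

\begin{example}\label{ex:pencil}
Let $n=2$ and $r\ge4$. Choose disjoint pairs $A,A'$ of $r$th roots of unity, cut out by binary quadratic forms $g,g'$, and let $\cC=(A\times A)\cup(A'\times A')$. The forms $g(z_1)g'(z_2)$ and $g'(z_1)g(z_2)$ cut out $\cC$ as a reduced scheme. So $D_{2,\cC}$ is globally generated, with at least two independent sections. Its Euler characteristic is $9-8=1$, and therefore $H^1\ne0$.
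\end{example}

\begin{example}\label{ex:net}
Let $n=3$ and $r\ge3$. Multiplication of binary linear forms defines a map $(\PP^1)^3\to\PP^3$ that pulls $\cO(1)$ back to $\cO(1,1,1)$. Let $\cC$ be its fiber over a cubic whose roots are three distinct $r$th roots of unity. This fiber consists of six reduced points, and it is cut out by the pullbacks of three independent linear forms. So $D_{1,\cC}$ is globally generated, with at least three independent sections. Its Euler characteristic is $8-6=2$, and again $H^1\ne0$.
\end{example}

\begin{example}\label{ex:hamming}
Let $n=9$ and $r\ge3$, and identify three elements of each color with the field $\Z/3$. Let $\cC$ be the kernel of a $3\times9$ matrix over this field whose columns are pairwise linearly independent. Such a matrix exists because the projective plane over $\Z/3$ has $13$ points. Then $|\cC|\ge3^6$, and distinct points of $\cC$ differ in at least three coordinates. By \eqref{eq:points}, the Euler characteristic of $D_{1,\cC}$ is at most $512-729<0$.

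We check on the blow-up of $Y$ at $\cC$ that this divisor is nef. It is positive on curves in the exceptional divisors. Let $C\subseteq Y$ be an irreducible curve of multidegree $(d_1,\dots,d_9)$, and let $M$ be the sum of its multiplicities at the points of $\cC$. We need $M\le\sum_id_i$. If $d_i>0$, the multiplicities of $C$ in any one fiber of $z_i$ sum to at most $d_i$, so $M\le3d_i$. When at least three $d_i$ are positive, it suffices to apply this to the smallest positive one. When at most two are positive, $C$ contains at most one point of $\cC$, and $M\le\max_id_i$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
If $r=2$ or $n=1$, then $\Lrn$ is a projective toric variety, and the vanishing is \cite[Theorem 9.2.3]{CLS}. Let $(r,n)=(3,2)$. The six curves $X_{\{e\}}$ are smooth and disjoint, with total class $3H-2\sum_{T\in\Colmax}X_T$, while $K_X=-2H+\sum_{T\in\Colmax}X_T$. Put $\Delta=\frac12\sum_eX_{\{e\}}$. For a nef integral divisor $D$, the class $D-K_X-\Delta=D+\frac12H$ is nef and big. Since $\Delta$ has smooth support and coefficients in $[0,1)$, the Kawamata--Viehweg theorem \cite[Theorem 9.1.18]{Laz} gives $H^j(X,\cO_X(D))=0$ for $j>0$.

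In the remaining cases, either $n=2$ and $r\ge4$, or $n\ge3$ and $r\ge3$. Example~\ref{ex:pencil} covers the first. For the second, extend the function $f$ of Example~\ref{ex:net} by ignoring the additional colors. By Lemma~\ref{lem:local}, this replaces $\cI_f$ by its pullback under $(\PP^1)^n\to(\PP^1)^3$. The pullback is globally generated and has the same cohomology, so we again obtain a nef line bundle with $H^1\ne0$. The last assertion is Example~\ref{ex:hamming}.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:B}, it is not enough to assume that the class of $D_f$ is integral. Take $r=4$ and $n=5$, identify each color with $\Z/4$, and let $\cC$ consist of the tuples with sum zero. By Example~\ref{ex:code}, the function $f(S)=\frac12|S|-\one_\cC(S)$ is $k$-submodular. Its class is that of $D_{2,\cC}$, which has Euler characteristic $3^5-4^4=-13$.
\end{remark}

\begin{thebibliography}{CDEHL}

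\bibitem[Bou]{Bou} A. Bouchet, \emph{Multimatroids I. Coverings by independent sets}, SIAM J. Discrete Math. 10 (1997), 626--646.

\bibitem[CCKR]{CCKR} M. Chan, E. Clader, C. Klivans, and D. Ross, \emph{Piecewise-exponential functions and Ehrhart fans}, arXiv:2503.22636.

\bibitem[CDEHL]{CDEHL} E. Clader, C. Damiolini, C. Eur, D. Huang, and S. Li, \emph{Multimatroids and rational curves with cyclic action}, arXiv:2311.09314.

\bibitem[CDLR]{CDLR} E. Clader, C. Damiolini, S. Li, and R. Ramadas, \emph{Wonderful compactifications and rational curves with cyclic action}, Forum Math. Sigma 11 (2023).

\bibitem[CLS]{CLS} D. Cox, J. Little, and H. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[Edm]{Edm} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

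\bibitem[EFL]{EFL} C. Eur, A. Fink, and M. Larson, \emph{Vanishing theorems for combinatorial geometries}, arXiv:2510.05207.

\bibitem[EFLS]{EFLS} C. Eur, A. Fink, M. Larson, and H. Spink, \emph{Signed permutohedra, delta-matroids, and beyond}, arXiv:2209.06752.

\bibitem[HK]{HK} A. Huber and V. Kolmogorov, \emph{Towards minimizing $k$-submodular functions}, arXiv:1309.5469.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LLPP]{LLPP} M. Larson, S. Li, S. Payne, and N. Proudfoot, \emph{$K$-rings of wonderful varieties and matroids}, arXiv:2210.03169.

\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem[Nat]{Nat} A. Nathanson, \emph{Multipermutohedral Chow rings}, arXiv:2612.47367.

\bibitem[NR]{NR} A. Nathanson and D. Ross, \emph{Tropical fans and normal complexes}, Adv. Math. 420 (2023).

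\bibitem[Oh]{Oh} S. Oh, \emph{Generalized permutohedra, $h$-vectors of cotransversal matroids and pure O-sequences}, arXiv:1005.5586.

\end{thebibliography}

\end{document}
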